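\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Standing waves of a logarithmic Schr\"odinger equation]
{A short proof of orbital stability and instability
for an inhomogeneous logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardila recently showed that an explicit branch of standing waves of
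\[
i\partial_tu+\Delta u+|x|^{-1}u\log|u|^2=0,
\qquad x\in\R^N,\quad N\ge2,
\]
is orbitally stable for $\omega>0$ and orbitally unstable for
$-1<\omega<-1+(N-1)^{-2}$. We deduce both theorems from a one-sided
Taylor estimate for the action and the spectral gap of the Laguerre
equation. The instability proof uses no unstable eigenfunction and
no radial symmetry. The stability proof uses no minimization problem
and no logarithmic Sobolev inequality, and it gives a Lipschitz bound.
Separately, we obtain Ardila's classification of the Nehari minimizers
from the Gaussian logarithmic Sobolev inequality by a change of
variables.
\end{abstract}

\maketitle

\section{Introduction}\label{intr}

This note concerns the standing waves of
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+|x|^{-1}u\log|u|^2=0,
\qquad (t,x)\in\R\times\R^N,\quad N\ge2.
\end{equation}
Without the factor $|x|^{-1}$, the Cauchy problem was solved by
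Cazenave and Haraux~\cite{CH80}, and the study of stability began with
Cazenave~\cite{C83}. For \eqref{NLS}, Ardila~\cite{A26} found explicit
standing waves and proved three theorems about them: a variational
characterization, stability, and instability. We give simpler proofs
of all three, for the same dimensions and frequencies. No result of
\cite{A26} is assumed. The ideas that we take from it are identified
below.

Equation \eqref{NLS} reads $i\partial_tu=E'(u)$, with energy and mass
\[
E(u)=\frac12\|\nabla u\|_2^2
-\frac12\int\frac{|u|^2\log|u|^2-|u|^2}{|x|}\,dx,
\qquad M(u)=\|u\|_2^2.
\]
By a \emph{weak solution} with datum $u_0$ we mean a solution
\[
u\in L^\infty(\R;H^1)\cap C_w(\R;H^1)
\cap W^{1,\infty}_{\mathrm{loc}}(\R;H^{-1})
\]
with $u(0)=u_0$, $M(u(t))=M(u_0)$ and $E(u(t))\le E(u_0)$ for all $t$.
Instability requires that such solutions exist, so we also prove the
following statement from \cite{A26}.

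\begin{proposition}\label{exist}
Each $u_0\in H^1$ is the datum of a weak solution. Every weak solution
is continuous in $H^1$ at $t=0$.
\end{proposition}

For $\omega>-1$ we write throughout
\[
a=1+\sqrt{1+\omega},\qquad
\phi(x)=e^{(N-1)a/2}e^{-a|x|}.
\]
Then $e^{i\omega t}\phi$ solves \eqref{NLS}. For any real $\omega$,
let $S_\omega=E+\frac\omega2M$ be the action, and set
\begin{gather*}
I_\omega(v)=\|\nabla v\|_2^2+\omega\|v\|_2^2
-\int\frac{|v|^2\log|v|^2}{|x|}\,dx,\\
d(\omega)=\inf\{S_\omega(v):v\in H^1\setminus\{0\},\ I_\omega(v)=0\}.
\end{gather*}

\begin{theorem}[Ardila]\label{thvar}
Let $N\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\omega\ge0$, the minimizers for $d(\omega)$ are exactly the
functions $e^{i\theta}\phi$, $\theta\in\R$, and
$d(\omega)=\frac12|\mathbb S^{N-1}|\,\Gamma(N-1)(2a)^{1-N}e^{(N-1)a}$.
\item For $\omega<0$, we have $d(\omega)=0$, and this value is not
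attained.
\end{enumerate}
\end{theorem}

For $N\ge3$, the proof in \cite{A26} rests on the symmetry theorem of
Dolbeault and Zuniga~\cite{DZ22} for weighted logarithmic Sobolev
inequalities. For $N=2$ it uses the substitution $|x|=s^2$. We show
that in every dimension, parabolic coordinates reduce the required
inequality to the Gaussian one on $\R^{2N-2}$. Our map is a variant of
those of Levi-Civita and Kustaanheimo--Stiefel~\cite{KS65}.

\begin{definition}
Put $\dist(v)=\inf_{\theta\in\R}\|v-e^{i\theta}\phi\|_{H^1}$. The wave
$e^{i\omega t}\phi$ is \emph{orbitally stable} if for each $\eps>0$
there is $\delta>0$ such that $\sup_{t\in\R}\dist(u(t))<\eps$ for all
weak solutions with $\|u(0)-\phi\|_{H^1}<\delta$. If this fails, it is
\emph{orbitally unstable}.
\end{definition}

The main results of \cite{A26} are the first assertions of the next
two theorems.

\begin{theorem}\label{thstab}
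For $N\ge2$ and $\omega>0$, the wave $e^{i\omega t}\phi$ is orbitally
stable. In fact, there are $C,\delta_0>0$ such that every weak solution
with $\|u_0-\phi\|_{H^1}<\delta_0$ satisfies
\[
\sup_{t\in\R}\dist(u(t))\le C\|u_0-\phi\|_{H^1}.
\]
\end{theorem}

In \cite{A26}, stability is derived from Theorem~\ref{thvar}, the
convexity of $d$, and compactness of minimizing sequences. We use
instead the local coercivity method of Weinstein~\cite{W86}; see
\cite{AS18} for the linearized operator in the case of a constant
coefficient. Although $E$ is not $C^2$, the method needs only a lower
bound for the action, which Lemma~\ref{action} provides. A one-sided
expansion of this kind was used by Ferriere~\cite{F21} to construct
multi-solitons.

\begin{theorem}\label{thinst}
For $N\ge2$ and $-1<\omega<-1+(N-1)^{-2}$, the wave $e^{i\omega t}\phi$
is orbitally unstable. In fact, there is $\rho>0$ such that, for all
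$\lambda>1$ close to $1$, every weak solution with datum
$\phi^\lambda(x)=\lambda^{N/2}\phi(\lambda x)$ satisfies
$\dist(u(t))\ge\rho$ for some $t>0$.
\end{theorem}

The proof in \cite{A26} constructs an unstable eigenfunction through a
fourth-order operator, proves its exponential decay and a coercivity
estimate transverse to it, and then runs an ejection argument. We
replace these steps by the monotonicity of $\IM\int h\zeta\,dx$, where
$h$ is the perturbation and
\[
\zeta=\partial_\lambda\phi^\lambda\big|_{\lambda=1}
=\bigl(\tfrac N2-a|x|\bigr)\phi.
\]
This is the Lyapunov functional of Shatah and Strauss~\cite{SS85} and
of \cite{GSS87}, in the form used by Ohta~\cite{O11}. For the use of
the dilation direction see \cite{GR91,FO05}. The classical argument
does not apply as it stands. Far from the origin the action behaves
like the form of $-\Delta+\omega$, so for $\omega<0$ it does not
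control the mass there. We take from \cite{A26} the idea of bounding
the logarithmic remainder by this exterior mass and showing that the
latter varies slowly. The function $\zeta$ also appears there, as a
trial function. What we add is that the Lyapunov functional itself
bounds $\int_0^t\|h\|_{H^1}\,ds$ by $C\|h(t)\|_{H^1}$, and that this
makes the exterior mass negligible.

\begin{remark}
Like \cite{A26}, we leave open the stability question for
$-1+(N-1)^{-2}\le\omega\le0$. The conditional uniqueness result of that
paper is not needed here and is not reproved.
\end{remark}

Section~\ref{prel} contains the estimate for the action, and
Section~\ref{caup} proves Proposition~\ref{exist}.
Theorem~\ref{thvar} is proved in Section~\ref{vari}, which is not used
afterwards. Theorems~\ref{thstab} and~\ref{thinst} are proved in
Sections~\ref{stab} and~\ref{inst}. Their only spectral input is the
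lemma in Appendix~\ref{asp}.

\subsection*{Notation}
Function spaces and integrals in $x$ are over $\R^N$, and
$\|\cdot\|_p$ is the $L^p$ norm. We use the complex pairings
\[
(u,v)=\int u\bar v\,dx,\qquad
m(u,v)=\int\frac{u\bar v}{|x|}\,dx,\qquad m(v)=m(v,v),
\]
and extend the first to $H^{-1}\times H^1$. For $R\ge1$ we set
$\chi_R(x)=\min\{1,|x|/R\}$. Unless we say otherwise, the positive
constants $c,C$ and those implicit in $O(\cdot)$ depend only on $N$ and
$\omega$, while $C_R$ may also depend on $R$.

\section{Preliminaries}\label{prel}

We first collect standard facts about the weight $|x|^{-1}$, and then
expand the action at $\phi$. Let $J(v)=\frac12\|\nabla v\|_2^2-E(v)$.

\begin{lemma}\label{weight}
For $0\le\alpha\le2/N$ and $v\in H^1$,
\begin{equation}\label{GN}
\int\frac{|v|^{2+\alpha}}{|x|}\,dx
\le C\|\nabla v\|_2^{1+N\alpha/2}\|v\|_2^{1-(N-2)\alpha/2}.
\end{equation}
Moreover $J\in C^1(H^1)$, and the maps $m,J:H^1\to\R$ and
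$J':H^1\to H^{-1}$ send weakly convergent sequences to convergent
sequences.
\end{lemma}

\begin{proof}
Since $\operatorname{div}(x/|x|)=(N-1)/|x|$, integration by parts bounds
the integral by $C\|\nabla v\|_2\|v\|_{2+2\alpha}^{1+\alpha}$. The
Gagliardo--Nirenberg inequality gives \eqref{GN}.

If $|q-2|<2/N$, the exponent $qN/(N-1)$ is larger than $2$ and Sobolev
subcritical. So there are $1<r_1<N<r_2$ with $H^1\subset L^{qr_j'}$.
The norms of $|x|^{-1}$ in $L^{r_1}(|x|<1/R)$ and $L^{r_2}(|x|>R)$ tend
to zero as $R\to\infty$. By H\"older's inequality on these sets and
Rellich's theorem in between, $H^1$ embeds compactly in
$L^q(|x|^{-1}dx)$. Finally, $z\log|z|^2$ is continuous and bounded by
$C(|z|^{1-1/N}+|z|^{1+1/N})$. By H\"older's inequality and dominated
convergence, $J$ is therefore $C^1$ on the intersection of the two
spaces $L^{2\pm1/N}(|x|^{-1}dx)$. The assertions follow.
\end{proof}

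Let $\omega>-1$. Since $\omega=a^2-2a$,
\[
\cL:=-\Delta+\omega-\frac{\log\phi^2}{|x|}
=-\Delta+a^2-\frac{(N-1)a}{|x|}.
\]
Integrating by parts as above, we find that its quadratic form is
\begin{equation}\label{Q}
Q(v)=\|\nabla v\|_2^2+a^2\|v\|_2^2-(N-1)a\,m(v)
=\int\phi^2|\nabla(v/\phi)|^2\,dx.
\end{equation}
Thus $0\le Q(|v|)\le Q(v)$, and $Q$ vanishes exactly on $\C\phi$. In
particular $\cL\phi=0$, which is the stationary equation, and
$Q(\phi+h)=Q(h)$. Gamma integrals give
\begin{equation}\label{mom}
2aM(\phi)=(N-1)m(\phi),\qquad
m(\zeta,\phi)=\tfrac12m(\phi),\qquad
m(\zeta)=\tfrac N4m(\phi).
\end{equation}

\begin{lemma}[Expansion of the action]\label{action}
Let $h\in H^1$ and $w=|\phi+h|-\phi$, so that $|w|\le|h|$. For all
$R\ge1$,
\[
0\le Q(h)-2\bigl(S_\omega(\phi+h)-S_\omega(\phi)\bigr)
\le 2m(w)+2a\|\chi_Rh\|_2^2+C_R\|h\|_2^{2/N}\|h\|_{H^1}^2.
\]
\end{lemma}

\begin{proof}
By the definition of $\cL$, the middle expression equals
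\[
\int\frac{\phi^2}{|x|}\Psi(s)\,dx,\qquad
s=\frac{|\phi+h|}{\phi},\qquad \Psi(s)=s^2\log s^2-s^2+1\ge0.
\]
We have $\Psi(1)=\Psi'(1)=0$ and $\Psi''(s)=4+4\log s$. Also
$s\le1+e^{a|x|}|h|$. Taylor's formula therefore gives
$\phi^2\Psi(s)\le2w^2+2|h|^2\log(1+e^{a|x|}|h|)$. Now use
\[
\log(1+e^{a|x|}|h|)\le\log(1+e^{aR}|h|)+a(|x|-R)_+
\le C_R|h|^{2/N}+a|x|\chi_R^2
\]
and \eqref{GN} with $\alpha=2/N$.
\end{proof}

\section{The Cauchy problem}\label{caup}

We use the Galerkin method. Recall from
\cite[Chapter~III, Lemma~1.2]{T77} that a function
$v\in L^\infty_{\mathrm{loc}}(\R;H^1)\cap
W^{1,\infty}_{\mathrm{loc}}(\R;H^{-1})$ is continuous in $L^2$, that
$\|v\|_2^2$ is locally absolutely continuous, and that
\begin{equation}\label{LM}
\tfrac{d}{dt}\|v\|_2^2=2\IM(i\partial_tv,v).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{exist}]
Take finite-dimensional complex subspaces $V_1\subset V_2\subset\cdots$
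of $H^1$ that contain $u_0$ and have dense union. By Peano's theorem
there is a local $V_k$-valued solution of
\[
(i\partial_tu_k,v)=(E'(u_k),v)\quad\text{for all }v\in V_k,
\qquad u_k(0)=u_0.
\]
The choices $v=u_k$ and $v=\partial_tu_k$ show that $M$ and $E$ are
conserved, so $u_k$ extends to $\R$. By \eqref{GN} with $\alpha=1/N$,
$J(u_k)$ is at most a fixed multiple of $\|\nabla u_k\|_2^{3/2}$. Hence
$u_k(t)$ is bounded in $H^1$, and $E'(u_k(t))$ in $H^{-1}$, uniformly
in $k$ and $t$.

For $v\in V_j$ the functions $(u_k(t),v)$, $k\ge j$, are thus uniformly
Lipschitz. By the Arzel\`a--Ascoli theorem, a diagonal subsequence
satisfies $u_k(t)\rightharpoonup u(t)$ in $H^1$ for all $t$, with $u$
bounded and weakly continuous. Lemma~\ref{weight} gives
$E(u(t))\le E(u_0)$ and, by dominated convergence,
$i(u(t)-u_0)=\int_0^tE'(u(s))\,ds$ in $H^{-1}$. Mass is conserved by
\eqref{LM}, since $(E'(u),u)$ is real.

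For any weak solution, $J(u(t))\to J(u_0)$ as $t\to0$. Therefore
$\limsup_{t\to0}\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$, and the weak
convergence $u(t)\rightharpoonup u_0$ is strong.
\end{proof}

\section{Standing waves and variational characterization}\label{vari}

This section relies on the Gaussian logarithmic Sobolev inequality of
Gross~\cite{G75}. Let $\gamma$ be the probability measure proportional
to $e^{-2a|y|^2}dy$ on a Euclidean space. If $0\le F\in H^1(\gamma)$ and
$\int F^2d\gamma=1$, then
\begin{equation}\label{Gross}
\int F^2\log F^2\,d\gamma\le\frac1{2a}\int|\nabla F|^2\,d\gamma.
\end{equation}
By a theorem of Carlen~\cite{C91}, equality forces
$F(y)=ce^{\xi\cdot y}$ for some vector $\xi$.

\begin{lemma}[Weighted logarithmic Sobolev inequality]\label{LSI}
For $v\in H^1\setminus\{0\}$,
\[
\int\frac{|v|^2}{|x|}\log\frac{|v|^2}{\phi^2}\,dx
\le\frac2aQ(v)+m(v)\log\frac{m(v)}{m(\phi)},
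\]
with equality only if $v\in\C\phi$.
\end{lemma}

\begin{proof}
By homogeneity assume $m(v)=m(\phi)$. For
$y=(p,q)\in\R^{N-1}\times\R^{N-1}$ put
\[
K(y)=(|p|^2-|q|^2,\,2|q|p)\quad(N\ge3),\qquad
K(y)=(p^2-q^2,\,2pq)\quad(N=2).
\]
Then $x=K(y)$ satisfies $|x|=|y|^2$. Let $f=|v|/\phi$ and $F=f\circ K$.
For $N\ge3$ write $p=s\sigma$ with $s=|p|$, and $\tau=|q|$. Then
$x=(s^2-\tau^2,2s\tau\sigma)$. The complex squaring map is conformal,
so
\[
dx=4|x|(2s\tau)^{N-2}\,ds\,d\tau\,d\sigma,\qquad
4|x||\nabla f|^2=|\nabla F|^2+\tau^{-2}|\nabla_\sigma F|^2.
\]
For $N=2$ we have simply $dx=4|x|\,dy$ and
$4|x||\nabla f|^2=|\nabla F|^2$. In both cases $K$ carries $\gamma$ to
the probability measure $m(\phi)^{-1}|x|^{-1}\phi^2\,dx$, and \eqref{Q}
gives
\[
\int F^2\,d\gamma=\frac{m(v)}{m(\phi)},\qquad
\int|\nabla F|^2\,d\gamma\le\frac{4Q(|v|)}{m(\phi)}
\le\frac{4Q(v)}{m(\phi)}.
\]
Approximating $|v|$ in $H^1$ by test functions shows that
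$F\in H^1(\gamma)$ and justifies the chain rule. The inequality now
follows from \eqref{Gross}.

Suppose that equality holds, so that $F=ce^{\xi\cdot y}$. If $N=2$,
then $F$ is even. If $N\ge3$, equality forces $\nabla_\sigma F=0$, and
$F$ is even again. Hence $\xi=0$ and $|v|=\phi$. The equality then
reads $Q(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thvar}]
If $v\ne0$ and $I_\omega(v)=0$, then $S_\omega(v)=\frac12m(v)>0$.

Let $\omega\ge0$, so that $a\ge2$. The constraint $I_\omega(v)=0$ says
that the integral in Lemma~\ref{LSI} equals $Q(v)$. It is satisfied by
$e^{i\theta}\phi$, and it implies
\[
0\le\Bigl(1-\frac2a\Bigr)Q(v)\le m(v)\log\frac{m(v)}{m(\phi)}.
\]
Thus $m(v)\ge m(\phi)$. If $m(v)=m(\phi)$, equality holds in
Lemma~\ref{LSI}, and $v=e^{i\theta}\phi$. Evaluating $\frac12m(\phi)$
completes the proof of (i).

Let $\omega<0$. Take a test function $v$ with
$\|\nabla v\|_2^2+\omega\|v\|_2^2<0$, and translates $v_k$ of $v$ going
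to infinity. Then $m(v_k)\to0$, and $I_\omega(v_k)<0$ for large $k$.
Since $I_\omega(\mu v_k)=\mu^2(I_\omega(v_k)-m(v_k)\log\mu^2)$, some
$\mu_kv_k$ with $0<\mu_k<1$ satisfies the constraint. Its action is at
most $\frac12m(v_k)$, which proves (ii).
\end{proof}

\section{Stability of the ground states}\label{stab}

Here $\omega>0$, that is, $a>2$. The exterior term in
Lemma~\ref{action} can then be absorbed, because its coefficient $2a$
is smaller than the coefficient $a^2$ in \eqref{Q}.

\begin{proof}[Proof of Theorem~\ref{thstab}]
We claim that for some $R\ge1$ and all $h\in H^1$,
\begin{equation}\label{coer}
R^{-1}\|h\|_{H^1}^2
\le Q(h)-2m(h)-2a\|\chi_Rh\|_2^2+R|(h,\phi)|^2.
\end{equation}
If not, choose for each integer $R=k$ a counterexample $h_k$ with
$\|\nabla h_k\|_2^2+\omega\|h_k\|_2^2=1$. Then
\[
1-\bigl((N-1)a+2\bigr)m(h_k)+2a\int(1-\chi_k^2)|h_k|^2\,dx
+k|(h_k,\phi)|^2\le C/k.
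\]
A subsequence converges weakly in $H^1$ and almost everywhere to some
$v$, and $(v,\phi)=0$. Lemma~\ref{weight} and Fatou's lemma give
\[
1-\bigl((N-1)a+2\bigr)m(v)+2a\|v\|_2^2\le0.
\]
So $v\ne0$, and $Q(v)\le2m(v)$ because
$\|\nabla v\|_2^2+\omega\|v\|_2^2\le1$. But \eqref{gap2} gives
$Q(v)\ge a\,m(v)>2m(v)$. This proves \eqref{coer}, and we fix such an
$R$.

Let $u$ be a weak solution with $\delta:=\|u_0-\phi\|_{H^1}\le1$. For
each $t$ write $u(t)=e^{i\beta}(\phi+h(t))$ with
$(\phi+h(t),\phi)\ge0$. Then $\|h(t)\|_2$ is the $L^2$ distance from
$u(t)$ to the orbit of $\phi$, so it is continuous in $t$. The mass and
energy relations and the first inequality of Lemma~\ref{action} give
\[
2(h,\phi)=M(u_0)-M(\phi)-\|h\|_2^2,\qquad
S_\omega(\phi+h)-S_\omega(\phi)\le\tfrac12Q(u_0-\phi)\le C\delta^2.
\]
Since $m(w)\le m(h)$, the second inequality of Lemma~\ref{action} and
\eqref{coer} now yield
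\[
\|h\|_{H^1}^2\le C\delta^2
+C\bigl(\|h\|_2^{2/N}+\|h\|_2^2\bigr)\|h\|_{H^1}^2.
\]
Hence there are $\rho>0$ and $C_1\ge1$ such that $\|h(t)\|_2\le\rho$
implies $\|h(t)\|_{H^1}\le C_1\delta$. If $C_1\delta<\rho$, the
continuous function $\|h(t)\|_2$ starts below $\rho$ and never equals
$\rho$. So $\|h(t)\|_{H^1}\le C_1\delta$ for all $t\in\R$.
\end{proof}

\section{Orbital instability of standing waves}\label{inst}

The hypothesis of Theorem~\ref{thinst} means that
\[
a>1\qquad\text{and}\qquad\kappa:=N-(N-1)a>0.
\]
Fix $R\ge1$ and $0<\rho\le\frac12\|\phi\|_2$. In this section $u$ is a
weak solution such that
\begin{equation}\label{trap}
M(u_0)=M(\phi),\qquad E(u_0)\le E(\phi),\qquad
\dist(u(t))<\rho\quad\text{for all }t\ge0.
\end{equation}
The function $(u(t),\phi)$ is locally Lipschitz and has modulus at least
$\frac12M(\phi)$. Let $\omega t+\theta(t)$ be a locally Lipschitz
argument of it, and write $u=e^{i(\omega t+\theta)}(\phi+h)$. Then
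\begin{equation}\label{orth}
(\phi+h,\phi)\ge\tfrac12M(\phi),\qquad
(h,\phi)=-\tfrac12\|h\|_2^2,\qquad
n:=\|h\|_{H^1}\le C\rho.
\end{equation}
The identity is conservation of mass. For the last bound, note that our
phase minimizes the $L^2$ distance to the orbit. So
$\|u-e^{i\beta}\phi\|_{H^1}<\rho$ implies
$|e^{i\beta}-e^{i(\omega t+\theta)}|\,\|\phi\|_2<2\rho$.

We follow three continuous functions of $t$:
\[
A=\IM(h,\zeta),\qquad b=\RE m(h,\phi),\qquad Y=\|\chi_Rh\|_2.
\]

\begin{lemma}[Energy estimate]\label{energy}
If $\rho$ is small enough, depending on $R$, then for all $t\ge0$,
\[
n^2+E(\phi)-E(u_0)\le C(b^2+Y^2).
\]
\end{lemma}

\begin{proof}
Let $w=|\phi+h|-\phi$. Then $Q(w)=Q(|\phi+h|)\le Q(h)$. Expanding
$m(\phi+w)=m(\phi+h)$ gives $m(w,\phi)=b+O(n^2)$. By \eqref{gap1},
\[
2m(w)\le a^{-1}Q(h)+Cb^2+Cn^4.
\]
We insert this in Lemma~\ref{action} and use
$S_\omega(\phi+h)-S_\omega(\phi)\le E(u_0)-E(\phi)$ to get
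\[
(1-a^{-1})Q(h)+2\bigl(E(\phi)-E(u_0)\bigr)
\le Cb^2+2aY^2+C_Rn^{2+2/N}.
\]
By \eqref{gap3} and \eqref{orth}, $n^2\le CQ(h)+Cn^4$. Since $a>1$ and
$n\le C\rho$, the higher powers of $n$ can be absorbed.
\end{proof}

\begin{lemma}[Evolution of $A$ and $Y$]\label{evol}
The function $A$ is locally Lipschitz, and
\[
A'=\kappa b+O(n^2)\quad\text{a.e.},\qquad
Y(t)\le Y(0)+\frac CR\int_0^tn\,ds.
\]
\end{lemma}

\begin{proof}
With $z=h/\phi$, equation \eqref{NLS} becomes
\begin{equation}\label{heq}
i\partial_th=\cL h-G+\theta'(\phi+h),\qquad
G=\frac{\phi}{|x|}(1+z)\log|1+z|^2.
\end{equation}
We need two pointwise bounds:
\begin{equation}\label{point}
\Bigl|G-\frac{2\RE h}{|x|}\Bigr|\le\frac{C|h|^2}{|x|\phi},\qquad
|\IM(G\bar h)|\le\frac{2|h|^2}{|x|}.
\end{equation}
The first holds because $(1+z)\log|1+z|^2-2\RE z$ is continuous on $\C$
and is $O(|z|^2)$ both at zero and at infinity. The second is the
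inequality of Cazenave and Haraux~\cite{CH80}. With $s=|1+z|$, it
follows from $|\IM z|=|\IM((1+z)\bar z)|\le|z|\min\{1,s\}$ and
$\min\{1,s\}|\log s|\le|s-1|\le|z|$.

Pair \eqref{heq} with $\psi\in\{\phi,\zeta\}$ and take real parts. Since
$|\psi|\le C(1+|x|)\phi$, the first bound in \eqref{point} gives
\[
-\frac d{dt}\IM(h,\psi)
=\RE\bigl(\cL\psi-2|x|^{-1}\psi,\,h\bigr)
+\theta'\RE(\phi+h,\psi)+O(n^2).
\]
For $\psi=\phi$ the left side vanishes, and \eqref{orth} yields
$|\theta'|\le Cn$. For $\psi=\zeta$ we use $(\phi,\zeta)=0$ and the
identity
\[
\cL\zeta-2|x|^{-1}\zeta=-\kappa|x|^{-1}\phi-2a(a-1)\phi,
\]
which follows from \eqref{conj} with $f=\frac N2-a|x|$. As
$(h,\phi)=O(n^2)$, we obtain $A'=\kappa b+O(n^2)$.

Next apply \eqref{LM} to $\chi_Rh$. By \eqref{heq},
\[
\tfrac12(Y^2)'=\IM\int\bigl(2\nabla\chi_R\cdot\nabla h
-\chi_RG+\theta'\chi_R\phi\bigr)\chi_R\bar h\,dx.
\]
We have $|\nabla\chi_R|\le1/R$ and $\chi_R\le|x|/R$. With the second
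bound in \eqref{point} and $|\theta'|\le Cn$, each of the three terms
is at most $CnY/R$. Thus $\frac d{dt}(Y^2+\eta)^{1/2}\le Cn/R$ for all
$\eta>0$. Integrate and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thinst}]
We choose first $R$ large, then $\rho$ small, and then $\eps>0$ small.
The constants $c,C$ depend on none of these. Let $u$ be a weak solution
with datum $u_0=\phi^{1+\eps}$; one exists by
Proposition~\ref{exist}. We have $M(u_0)=M(\phi)$, and $u_0\to\phi$ in
$H^1$ as $\eps\to0$. Scaling and \eqref{mom} give
\[
\frac{2E(\phi^\lambda)}{m(\phi)}
=\frac{N-\kappa}2\lambda^2-N\lambda\log\lambda+\kappa\lambda.
\]
At $\lambda=1$ the right side has first derivative $0$ and second
derivative $-\kappa$. So $E(\phi)-E(u_0)\ge c\eps^2$.

Suppose that $\dist(u(t))<\rho$ for all $t\ge0$. Then \eqref{trap}
holds, and Lemma~\ref{energy} gives
\begin{equation}\label{size}
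n+\eps\le C(|b|+Y)\qquad\text{for all }t\ge0.
\end{equation}
At $t=0$ the function $h=\phi^{1+\eps}-\phi$ is real. Differentiating
in $\eps$ and using \eqref{mom}, we find
\[
A(0)=0,\qquad b(0)=\tfrac12m(\phi)\eps+o(\eps),\qquad
Y(0)\le R^{-1}\bigl\||x|h(0)\bigr\|_2\le C\eps/R.
\]
In particular $Y(0)<b(0)$.

Let $[0,T]$ be any interval on which $Y\le b$. There \eqref{size} gives
$b\ge c(n+\eps)>0$. Since $n\le C\rho$, Lemma~\ref{evol} gives
$A'\ge c(n+\eps)$ with a smaller $c$. Hence
\begin{equation}\label{key}
\int_0^T(n+\eps)\,dt\le CA(T)\le Cn(T).
\end{equation}
By Lemma~\ref{evol} again, and because $R$ is large,
\[
Y(T)\le\frac CR\bigl(\eps+n(T)\bigr)\le\frac CRb(T)<b(T).
\]
So there is no first time at which $Y=b$. Therefore \eqref{key} holds
for every $T>0$. It gives $\eps T\le C\rho$, which is false for large
$T$.
\end{proof}

\appendix
\section{The spectral gap}\label{asp}

Inequality \eqref{gap1} below comes from the classical expansion in
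Coulomb Sturmian functions. It is also a case of the weighted
Poincar\'e inequalities of Do, Lam, Lu and Nguyen~\cite{DLLN}. We
include the proof.

\begin{lemma}\label{gap}
For all $v\in H^1$,
\begin{align}
Q(v)&\ge2a\Bigl(m(v)-\frac{|m(v,\phi)|^2}{m(\phi)}\Bigr),
\label{gap1}\\
Q(v)&\ge2a\bigl(1-\tfrac1N\bigr)m(v)\qquad\text{if }(v,\phi)=0,
\label{gap2}\\
\|v\|_{H^1}^2&\le C\bigl(Q(v)+|(v,\phi)|^2\bigr).
\label{gap3}
\end{align}
\end{lemma}

\begin{proof}
If $f$ is a polynomial in $x$ and $r=|x|$, then
\begin{equation}\label{conj}
\cL(f\phi)=(-\Delta f+2a\,\partial_rf)\phi.
\end{equation}
This holds in $H^{-1}$, since $f\phi$ is Lipschitz and $N\ge2$. Let $P$
run through an orthogonal basis of spherical harmonics, viewed as
homogeneous harmonic polynomials, and let $\ell=\deg P$. Let $g$ be the
Laguerre polynomial of degree $j\ge0$ with parameter $\nu=N-2+2\ell$.
It solves $sg''+(\nu+1-s)g'+jg=0$, and for fixed $\nu$ these
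polynomials form an orthogonal basis of
$L^2((0,\infty),s^\nu e^{-s}ds)$; see \cite[Chapter~V]{S75}. So the
functions $\psi=g(2ar)P\phi$ form an orthogonal basis of
$L^2(|x|^{-1}dx)$, and \eqref{conj} gives
\[
\cL\psi=2a(j+\ell)|x|^{-1}\psi.
\]
They are therefore orthogonal for $Q$ as well, and $j+\ell=0$ only for
the multiple of $\phi$. Bessel's inequality for $Q$ and Parseval's
identity for $m$ give \eqref{gap1}.

If $(v,\phi)=0$, then $m(v,\phi)=\frac2Nm(v,\zeta)$. By the
Cauchy--Schwarz inequality and \eqref{mom},
$|m(v,\phi)|^2\le\frac1Nm(v)m(\phi)$, and \eqref{gap2} follows. For such
$v$, \eqref{Q} and \eqref{gap2} give
$\|\nabla v\|_2^2+a^2\|v\|_2^2\le(1+\frac N2)Q(v)$. Subtracting from a
general $v$ its $L^2$ projection on $\phi$ proves \eqref{gap3}.
\end{proof}

\end{document}
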